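\documentclass[reqno,12pt]{amsart}

\usepackage{amssymb,array,longtable}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\seq}{\subseteq}
\newcommand{\stm}{\setminus}
\newcommand{\longc}{,\dotsc,}
\newcommand{\longp}{+\dotsb+}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}

\theoremstyle{remark}
\newtheorem{example}{Example}

\title[The density threshold for five prime squares]%
  {The density threshold \\ for sums of five prime squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\baselineskip = 16pt

\begin{abstract}
By a theorem of Hua, every large integer $n\equiv5\pmod{24}$ is a sum of five
squares of primes. We prove that the primes can be taken from any prescribed
set of relative lower density larger than $7/10$. The constant $7/10$ is best
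possible; the threshold was previously known to lie between $7/10$ and
$299/399$.

The argument treats the real place and the prime moduli in the same way: two
summands are placed where the set is densest, and the other three are chosen
at random.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

For a set $P$ of primes, let
  $$ \delta(P):=\liminf_{x\to\infty}\frac{|P\cap[1,x]|}{\pi(x)} $$
be its relative lower density. Hua~\cite{b:h} proved that every sufficiently
large integer $n\equiv5\pmod{24}$ can be written as
\begin{equation}\label{e:hua}
  n=p_1^2\longp p_5^2
\end{equation}
with $p_1\longc p_5$ prime. How many primes can be discarded before this
fails? Denote by $d_5$ the infimum of those $d$ for which $\delta(P)>d$
guarantees that all large $n\equiv5\pmod{24}$ have a
representation~\eqref{e:hua} with $p_1\longc p_5\in P$.

For Vinogradov's three primes theorem the corresponding question has been
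answered. Using the transference method of Green~\cite{b:g}, Li and
Pan~\cite{b:lp} showed that density larger than $2/3$ suffices, and
Shao~\cite{b:sh} found the exact threshold, $5/8$. Salmensuu~\cite{b:sa}
considered a density version of Waring's problem. For sums of $s$ prime
squares, density theorems were obtained by Gao~\cite{b:gao} ($s\ge44$),
Zhao~\cite{b:z1} ($s\ge8$), and Lim~\cite{b:lim} ($s\ge5$). Tan (see
\cite[Section~1.1]{b:z2}) showed that \eqref{e:hua} is solvable with $p_i\in
P_i$ provided that $\sum_i\delta(P_i)^2>4$, whence $d_5\le2/\sqrt5$. The
strongest results on $d_5$ known to us are the following two.

\begin{theorem}[Lacey, Mousavi, Rahimi, and Vempati
  {\cite[Theorem~1.4]{b:lmrv}}]\label{t:lmrv}
We have
  $$ \frac7{10}\le d_5\le\frac{6+5\sqrt2}{16}=0.8169\ldots $$
\end{theorem}

\begin{theorem}[Zhao {\cite[Theorem~1.1 and Section~1.2]{b:z2}}]\label{t:zhao}
We have $d_5\le299/399=0.7493\ldots$
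\end{theorem}

The lower bound in Theorem~\ref{t:lmrv} comes from an obstruction modulo
$385$, found in~\cite{b:lmrv}. For completeness we describe such an
obstruction.

\begin{example}\label{x:385}
Let $P$ consist of the primes $p>11$ satisfying at least one of the three
conditions
  $$ p^2\equiv4\!\!\pmod5,\qquad p^2\equiv1\!\!\pmod7,\qquad
                                                p^2\equiv23\!\!\pmod{77}; $$
note that $23$ is congruent to $2$ modulo $7$, and to $1$ modulo $11$. Then
$\delta(P)=\frac12+\frac16+\frac1{30}=\frac7{10}$. Suppose that \eqref{e:hua}
holds with all $p_i\in P$, and with $n$ congruent to $3$, $4$, and $3$ modulo
$5$, $7$, and $11$, respectively. Exactly one of the squares is congruent to
$4$ modulo $5$, so each of the other four is congruent to $1$ or $2$ modulo
$7$. If $j$ of these four are congruent to $2$, then $-j$ is a non-zero
square modulo $7$, which forces $j=3$. Thus three of the five squares are
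congruent to $1$ modulo $11$, and the sum of the remaining two is divisible
by $11$. This is impossible.
\end{example}

When the five primes are taken from different sets, the modulus $5$ alone
gives a further obstruction.

\begin{example}\label{x:5}
Let each of $P_1,P_2,P_3$ be the set of all primes $p>5$, and let $P_4$ and
$P_5$ consist of the primes with $p^2\equiv1$ and $p^2\equiv4\pmod5$,
respectively. The densities are $1,1,1,\frac12,\frac12$, and no sum
$p_1^2\longp p_5^2$ with $p_i\in P_i$ is divisible by $5$.
\end{example}

Our main result determines $d_5$.

\begin{theorem}\label{t:main}
Let $P_1\longc P_5$ be sets of primes with relative lower densities
$\delta_1\ge\dotsb\ge\delta_5$, and suppose that
\begin{equation}\label{e:cond}
  2\delta_2+2\delta_3+3\delta_4+3\delta_5>7.
\end{equation}
Then every sufficiently large integer $n\equiv5\pmod{24}$ has a
representation~\eqref{e:hua} with $p_i\in P_i$ for each $i\in[1,5]$. Hence,
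taking Example~\ref{x:385} into account,
  $$ d_5=\frac7{10}. $$
\end{theorem}

In both examples the left-hand side of~\eqref{e:cond} is equal to $7$.
Condition~\eqref{e:cond} holds whenever $\delta_1\longp\delta_5>4$, so that
Theorem~\ref{t:main} contains Tan's result. Also, fixing $s-5$ of the
summands, we see that density larger than $7/10$ suffices for $s$ prime
squares, for every $s\ge5$; this is below the bound $1/\sqrt2$ obtained
in~\cite{b:lmrv} for $s\ge8$.

The heart of the proof is a finite statement. Denote by $Q_q$ the set of
squares of the units of $\Z_q:=\Z/q\Z$. By the \emph{density} of a set $A\seq
Q_q$ we mean the ratio $|A|/|Q_q|$.

\begin{theorem}\label{t:local}
Let $q$ be square-free and coprime with $6$. If the sets $A_1\longc A_5\seq
Q_q$ have densities $\delta_1\ge\dotsb\ge\delta_5$ satisfying~\eqref{e:cond},
then $A_1\longp A_5=\Z_q$.
\end{theorem}

As in \cite{b:sh,b:lmrv,b:z2}, we choose the residues of the summands one
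prime at a time, keeping the vector of the five densities inside a fixed
region. Taking this region to be a convex cone is an idea of
Zhao~\cite{b:z2}. We use a different cone and a different selection rule: two
summands are placed at points where the density increases most, and the other
three form a random solution with nearly uniform coordinates. The same rule
selects the sizes of the summands, and nothing is lost in passing from
Theorem~\ref{t:local} to Theorem~\ref{t:main}. The primes $11$, $13$, and
$19$ require additional arguments.

Section~\ref{s:aux} contains the tools that we need. Theorems~\ref{t:local}
and~\ref{t:main} are proved in Sections~\ref{s:local} and~\ref{s:main},
respectively. The random solutions are constructed in
Section~\ref{s:triples}; the table there can be checked by hand.

\section{Auxiliary Results}\label{s:aux}

We use the Cauchy--Davenport theorem in the following form.

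\begin{lemma}[{\cite[Theorem~5.4]{b:tv}}]\label{l:cd}
If $p$ is prime and $B_1\longc B_k\seq\Z_p$ are non-empty, then
  $$ |B_1\longp B_k|\ge\min\{p,\ |B_1|\longp|B_k|-k+1\}. $$
\end{lemma}

For $z\in\R^4$, let $G(z)$ be the minimum of $\sum_i\lambda_iz_i$ over all
permutations $(\lambda_i)$ of $(2,2,3,3)$. For $z\in\R^5$, define $F(z)$ in
the same way with the weights $(0,2,2,3,3)$. The minimum is attained when the
smaller weights are given to the larger coordinates. Thus \eqref{e:cond}
reads $F(\delta_1\longc\delta_5)>7$, and
\begin{equation}\label{e:G}
  G(z)=3\sum_iz_i-(\text{the sum of the two largest coordinates of $z$}).
\end{equation}
Furthermore, $F(z_1\longc z_5)\le G(z_2\longc z_5)$, with equality if $z_1$
is the largest coordinate. Both functions are symmetric, non-decreasing in
each variable, positively homogeneous, and superadditive:
  $$ F(z+z')\ge F(z)+F(z'),\qquad G(z+z')\ge G(z)+G(z'). $$
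Adding $c$ to all the coordinates increases either function by $10c$.
Averaging over permutations of the weights, we also get
\begin{equation}\label{e:Gup}
  G(z)\le\frac52\,(z_1+z_2+z_3+z_4),\qquad
                                      G(z)\le2z_1+\frac83\,(z_2+z_3+z_4).
\end{equation}

Let $p$ be a prime and $R\ge1$. We call a set $S\seq\Z_p$ \emph{$R$-balanced}
if there is a random triple of elements of $Q_p$ whose sum always lies in
$S$, and each of whose three coordinates takes any given value with
probability at most $R/|Q_p|$. The next lemma is proved in
Section~\ref{s:triples}.

\begin{lemma}\label{l:triples}
Let $p\ge11$ be a prime, and let $s\in\Z_p$.
\begin{itemize}
\item[(i)] If $p\ge17$, then $\{s\}$ is $\frac{10}9$-balanced, unless $p=19$
  and $s\in Q_{19}$.
\item[(ii)] Every two-element subset of $\Z_p$ is $\frac{10}9$-balanced if
  $p\in\{11,13\}$, and $\frac{18}{17}$-balanced if $p=19$.
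\item[(iii)] If $p=13$, there is a random triple of elements of $Q_{13}$ with
  sum $s$, each coordinate of which takes every value in $Q_{13}$ with
  probability between $\frac1{10}$ and $\frac15$.
\item[(iv)] If $p=19$ and $s\in Q_{19}$, there is a random triple with sum
  $s$, each coordinate of which is uniformly distributed on
  $Q_{19}\stm\{s\}$.
\end{itemize}
\end{lemma}

Our last tool is a majorant for the prime squares. Given a large integer $n$,
put
\begin{equation}\label{e:W}
  w:=\log\log\log n,\qquad W:=8\prod_{2<p<w}p,\qquad N:=\lfloor n/W\rfloor.
\end{equation}
We represent the elements $b\in Q_W$ by integers in $[1,W]$, and define
$\nu_b\colon\Z\to\R$ by
  $$ \nu_b(x):=\begin{cases}
       \dfrac{|Q_W|}{W}\,2p\log p\ &\text{if $1\le x\le N$ and $Wx+b=p^2$
                                               with $p$ prime}, \\
       0\ &\text{otherwise}.
               \end{cases} $$
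For a finitely supported function $h$ on $\Z$, write $\hat
h(\theta):=\sum_xh(x)e^{2\pi i\theta x}$.

\begin{lemma}[Zhao {\cite[Propositions~3.2 and~3.3, Section~5]{b:z1}}]%
\label{l:major}
As $n\to\infty$, uniformly in $b\in Q_W$ we have
  $$ \sup_\theta|\hat\nu_b(\theta)-\hat1_{[1,N]}(\theta)|=o(N), $$
and every function $h$ with $0\le h\le\nu_b$ satisfies
  $$ \int_0^1|\hat h(\theta)|^{9/2}\,d\theta=O(N^{7/2}). $$
\end{lemma}

Estimates of this kind were first obtained by Browning and
Prendiville~\cite{b:bp} for the squares, and by Chow~\cite{b:c} for the
powers of primes.

\section{Proof of Theorem~\ref{t:local}}\label{s:local}

We treat successively the moduli $35$, $385=35\cdot11$, and
$5005=385\cdot13$, and then remove all larger prime factors by induction.

If $q$ is square-free and $p\mid q$, then $Q_q=Q_p\times Q_{q/p}$. For $A\seq
Q_q$ and $x\in Q_p$ we denote by $A(x)\seq Q_{q/p}$ the fiber of $A$ over
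$x$. Given the residue $n$ to be represented, a \emph{solution modulo $p$} is
a tuple $(x_1\longc x_5)\in Q_p^5$ with $x_1\longp x_5\equiv n\pmod p$. To
show that $n\in A_1\longp A_5$, it suffices to find a solution modulo $p$
such that $A_1(x_1)\longp A_5(x_5)=\Z_{q/p}$.

\begin{lemma}\label{l:35}
Let $A_1\longc A_5\seq Q_{35}$ be non-empty, with $|A_1|\longp|A_5|\ge23$. If
at most one of these sets has fewer than four elements, then
$A_1\longp A_5=\Z_{35}$.
\end{lemma}

\begin{proof}
Suppose first that $B_1\longc B_5\seq Q_7=\{1,2,4\}$ are non-empty and
$B_1\longp B_5\ne\Z_7$. We claim that
\begin{equation}\label{e:7}
  \sum_i|B_i|\le10,\quad\text{and}\quad
                          \sum_i|B_i|\le9\ \text{ if some $B_i$ equals $Q_7$}.
\end{equation}
The first bound follows from Lemma~\ref{l:cd}. If $B_1=Q_7$ and
$\sum_i|B_i|=10$, then by parity one of the sets, say $B_2$, has two
elements. The six non-zero differences of elements of $Q_7$ are distinct, so
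$|B_1+B_2|=5$, and Lemma~\ref{l:cd} gives $(B_1+B_2)+B_3+B_4+B_5=\Z_7$. This
proves~\eqref{e:7}.

Assume now that $n\notin A_1\longp A_5$, and that $|A_i|\ge4$ for $i\le4$.
Let $X_i,Y_i\seq Q_7$ be the fibers of $A_i$ over the elements $1$ and $4$ of
$Q_5$. For $i\le4$, both fibers have at least $|A_i|-3\ge1$ elements. Call a
set $J\seq[1,5]$ admissible if $3|J|\equiv n\pmod5$; thus, either the
admissible sets are $\varnothing$ and $[1,5]$, or they are all the sets of
some fixed size $j\in[1,4]$. For an admissible $J$, let $B_i:=Y_i$ if $i\in
J$, and $B_i:=X_i$ otherwise, and write $\sigma(J):=\sum_i|B_i|$. Then
$B_1\longp B_5\ne\Z_7$, so that \eqref{e:7} applies if $B_5$ is non-empty.

If one of $X_5,Y_5$ is empty, we choose an admissible $J$ for which $B_5$ is
the other one, and get the contradiction $\sigma(J)\ge23-4\cdot3=11$. Hence
\eqref{e:7} applies to every admissible $J$. The sets $\varnothing$ and
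$[1,5]$ are not admissible, since otherwise
$\sigma(\varnothing)+\sigma([1,5])\ge23$. By the symmetry between the $X_i$
and the $Y_i$, we can therefore assume that $j\in\{1,2\}$.

Let $x:=\sum_i|X_i|$ and $y:=\sum_i|Y_i|$, so that $x+y\ge23$ and $y\le15$.
If $j=2$, then the average of $\sigma(J)$ is $(3x+2y)/5\ge54/5>10$, a
contradiction. If $j=1$, then the five values of $\sigma(J)$ add up to
$4x+y\ge92-3y$, and \eqref{e:7} forces $y\ge14$. But then at least four of
the sets $Y_i$ are equal to $Q_7$, and \eqref{e:7} yields
$47\le92-3y\le4\cdot9+10$, which is false.
\end{proof}

The following lemma is our selection rule.

\begin{lemma}\label{l:pin}
Let $p$ be a prime, and let $g_2\longc g_5\colon Q_p\to\R$ have mean zero.
Suppose that the largest value $M$ taken by these four functions is attained,
by one of them, at $a\in Q_p$. If $T\seq Q_p$ and the set $n-a-T$ is
$\frac{10}9$-balanced, then there is a solution modulo $p$ with $x_1\in T$
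such that
  $$ \sum_{i=2}^5g_i(x_i)\ge\frac23\,M\quad\text{and}\quad
                                      G(g_2(x_2)\longc g_5(x_5))\ge0. $$
\end{lemma}

\begin{proof}
If $g\le M$ has mean zero and the random variable $X\in Q_p$ takes every
value with probability at most $R/|Q_p|$, then $\E(M-g(X))\le RM$; that is,
\begin{equation}\label{e:loss}
  \E g(X)\ge-(R-1)M.
\end{equation}
Assume that $g_2(a)=M$, and put $x_2:=a$. By~\eqref{e:loss} with
$R=\frac{10}9$, there are $x_3,x_4,x_5\in Q_p$ with sum in $n-a-T$ such that
$g_3(x_3)+g_4(x_4)+g_5(x_5)\ge-M/3$. This determines $x_1\in T$ and gives the
first inequality. The second one follows by~\eqref{e:G}.
\end{proof}

By Lemma~\ref{l:triples}(ii), for $p\in\{11,13\}$ we can apply
Lemma~\ref{l:pin} with any two-element set $T$.

\begin{proposition}\label{p:385}
If $A_1\longc A_5\seq Q_{385}$ satisfy $|A_1|\ge22$ and
$G(|A_2|\longc|A_5|)>210$, then $A_1\longp A_5=\Z_{385}$.
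\end{proposition}

\begin{proof}
For $x\in Q_{11}$ let $u_i(x):=|A_i(x)|-4$, an integer in $[-4,2]$, and let
$U_i:=\sum_xu_i(x)=|A_i|-20$. The assumptions say that
\begin{equation}\label{e:U}
  U_1\ge2\quad\text{and}\quad G(U_2\longc U_5)\ge11.
\end{equation}
Call a solution modulo $11$ \emph{good} if the five numbers $u_i(x_i)$ add up
to at least $3$, at most one of them is negative, and none is equal to $-4$.
By Lemma~\ref{l:35}, it suffices to find a good solution. Suppose that there
is none.

\smallskip\noindent
Case (i): $u_1$ is positive at two points. We take these points as the set
$T$ and apply Lemma~\ref{l:pin} to the functions $u_i-U_i/5$. By
superadditivity, we get a solution with $u_1(x_1)\ge1$ and
  $$ G(u_2(x_2)\longc u_5(x_5))\ge\frac{11}5. $$
Since $G(2,2,-1,-1)=G(2,2,2,-4)=2$, at most one of these four values is
negative, and none is $-4$. The left-hand side is an integer, hence at least
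$3$, and so by~\eqref{e:Gup} the four values add up to at least $2$. Thus the
solution is good, a contradiction.

\smallskip\noindent
Case (ii): $u_1$ is positive at one point only. As $U_1\ge2$, the function
$u_1$ is equal to $2$ at this point, which we denote by $a_1$, and vanishes
elsewhere. Put
  $$ U:=U_2\longp U_5\quad\text{and}\quad
                        \mu:=\max_{2\le i\le5}\,(5\max u_i-U_i). $$
Lemma~\ref{l:pin}, with an arbitrary two-element set $T$, gives a solution
with
  $$ u_2(x_2)\longp u_5(x_5)\ge\frac U5+\frac23\cdot\frac\mu5. $$
If four integers from $[-4,2]$ add up to at least $3$, then at most one of
them is negative and none is $-4$. Since $u_1\ge0$ and the solution is not
good, it follows that
\begin{equation}\label{e:mu}
  3U+2\mu\le30.
\end{equation}
We have $U\ge5$ by~\eqref{e:Gup} and~\eqref{e:U}, whence $\mu\le7$.

If $i\ge2$ and $\max u_i=2$, then $U_i\ge10-\mu\ge3$. There is at most one
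such index, as otherwise \eqref{e:G} and~\eqref{e:U} would give
$3U\ge11+2(10-\mu)$, contrary to~\eqref{e:mu}. If there is such an index, we
assume that it is $2$. If there is none, we assume that $U_2\ge2$, as we may
by~\eqref{e:U}. In either case $u_2$ is positive at two points $a,a'$, while
$u_3,u_4,u_5\le1$.

Let $(X_3,X_4,X_5)$ be the random triple given by Lemma~\ref{l:triples}(ii)
for the set $n-a_1-\{a,a'\}$. Each of its values extends to a solution with
$u_1(x_1)+u_2(x_2)\ge3$. If three integers not exceeding $1$ have a
non-negative sum, then at most one of them is negative and none is $-4$. As
there are no good solutions, we conclude that
$u_3(X_3)+u_4(X_4)+u_5(X_5)\le-1$ always holds. Write $c_j:=\max\{0,\max
u_j\}$, $c:=c_3+c_4+c_5\le3$, and $V:=U_3+U_4+U_5$. Then
  $$ c+1\le\sum_{j=3}^5\E(c_j-u_j(X_j))\le\frac29\,(5c-V), $$
so that $V\le(c-9)/2\le-3$. On the other hand, $2U_2+\frac83V\ge11$
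by~\eqref{e:Gup}, and $U_2\le10$. Consequently, $V=-3$, $c=3$, and $U_2=10$.
Now $U=7$, and there is $j\in[3,5]$ with $U_j\le-1$ and $\max u_j=1$. This
gives $\mu\ge6$, contradicting~\eqref{e:mu}.
\end{proof}

\begin{proposition}\label{p:5005}
Theorem~\ref{t:local} holds for $q=5005$.
\end{proposition}

\begin{proof}
For $x\in Q_{13}$ let $e_i(x):=|A_i(x)|-21$. As $|Q_{385}|=30$, the mean of
$e_i$ is $b_i:=30\delta_i-21$, and so $F(b_1\longc b_5)>0$. This condition is
symmetric, and we renumber the sets freely; for any numbering we have
$G(b_2\longc b_5)>0$. By Proposition~\ref{p:385}, it suffices to find a
numbering and a solution modulo $13$ such that
\begin{equation}\label{e:13}
  e_1(x_1)>0\quad\text{and}\quad G(e_2(x_2)\longc e_5(x_5))>0.
\end{equation}

If one of the functions, say $e_1$, is positive at two points, we take these
points as $T$ and obtain~\eqref{e:13} from Lemma~\ref{l:pin}, applied to the
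functions $e_i-b_i$.

Suppose therefore that each $e_i$ is positive at one point at most. Number
the functions so that $\max e_1\ge\dotsb\ge\max e_5$, choose $x_1$ and $x_2$
maximizing $e_1$ and $e_2$, and put $t:=e_2(x_2)$. At least one of $b_2\longc
b_5$ is positive, whence $e_1(x_1)\ge t>0$. We have $b_2\le t/6$, and
\eqref{e:Gup} gives
  $$ b_3+b_4+b_5>-\frac34\,b_2\ge-\frac t8. $$
Let $(X_3,X_4,X_5)$ be the random triple of Lemma~\ref{l:triples}(iii) with
sum $n-x_1-x_2$. Denoting by $e_j^+$ and $e_j^-$ the positive and the
negative parts of $e_j$, by~\eqref{e:G} we have
  $$ G(t,e_3(X_3),e_4(X_4),e_5(X_5))
                       \ge2t+\sum_{j=3}^5\big(2e_j^+(X_j)-3e_j^-(X_j)\big). $$
The sum $t_j:=\sum_xe_j^+(x)$ does not exceed $t$, and
$\sum_xe_j^-(x)=t_j-6b_j$. Hence the expectation of the right-hand side is at
least
  $$ 2t+\sum_{j=3}^5\Big(\frac2{10}\,t_j-\frac35\,(t_j-6b_j)\Big)
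                                   >\Big(2-\frac65-\frac9{20}\Big)t>0, $$
and \eqref{e:13} holds for some value of the triple.
\end{proof}

\begin{proposition}\label{p:large}
Let $p\ge17$ be a prime, and let $g_1\longc g_5\colon Q_p\to\R$ have mean
zero. Then, for every $n$, there is a solution modulo $p$ with
$F(g_1(x_1)\longc g_5(x_5))\ge0$.
\end{proposition}

\begin{proof}
Number the functions so that $\max g_1\ge\dotsb\ge\max g_5$. Choose $a_1$ and
$a_2$ maximizing $g_1$ and $g_2$, and put $M:=g_2(a_2)$ and $s:=n-a_1-a_2$.
It suffices to find a solution with $x_1=a_1$ and
\begin{equation}\label{e:goal}
  G(g_2(x_2)\longc g_5(x_5))\ge0.
\end{equation}
Lemma~\ref{l:pin} with $T=\{a_1\}$ and Lemma~\ref{l:triples}(i) provide one,
unless $p=19$ and $s\in Q_{19}$. In this remaining situation there are two
possibilities.

\smallskip\noindent
Case (i): one of $g_3,g_4,g_5$, say $g_3$, exceeds $\frac78M$ at two points
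$a,a'$. The set $n-a_1-\{a,a'\}$ is $\frac{18}{17}$-balanced.
Applying~\eqref{e:loss} to $g_2,g_4$, and $g_5$, we find a solution with
$x_1=a_1$, $x_3\in\{a,a'\}$, and
  $$ \sum_{i=2}^5g_i(x_i)\ge\Big(\frac78-\frac3{17}\Big)M\ge\frac23\,M. $$
By~\eqref{e:G}, this implies~\eqref{e:goal}.

\smallskip\noindent
Case (ii): each of $g_3,g_4,g_5$ exceeds $\frac78M$ at one point at most. Put
$x_2:=a_2$, take the random triple $(X_3,X_4,X_5)$ of
Lemma~\ref{l:triples}(iv), and write $Z_j:=g_j(X_j)$. We have
\begin{align*}
  G(M,Z_3,Z_4,Z_5)&=2M+3(Z_3+Z_4+Z_5)-\max\{Z_3,Z_4,Z_5\} \\
    &\ge\frac98\,M+\sum_{j=3}^5\Big(3Z_j-\Big(Z_j-\frac78\,M\Big)^+\Big).
\end{align*}
Notice that $\E Z_j=-g_j(s)/8$. If $g_j\le\frac78M$ on $Q_{19}\stm\{s\}$,
then the $j$th summand has expectation $-\frac38g_j(s)\ge-\frac38M$.
Otherwise $g_j(s)\le\frac78M$, and the expectation is at least
  $$ -\frac38\cdot\frac78\,M-\frac18\cdot\frac18\,M\ge-\frac38\,M. $$
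Therefore $\E\,G(M,Z_3,Z_4,Z_5)\ge0$, and \eqref{e:goal} holds for some value
of the triple.
\end{proof}

We can now prove Theorem~\ref{t:local}. Replacing $q$ with the least common
multiple of $q$ and $5005$, and the sets $A_i$ with their inverse images, we
assume that $5005\mid q$. We use induction on the number of prime factors of
$q$, the base case being Proposition~\ref{p:5005}. Let $p\ge17$ be a prime
dividing $q$, and denote by $\delta_i(x)$ the density of the fiber $A_i(x)$,
for $x\in Q_p$. The functions $g_i(x):=\delta_i(x)-\delta_i$ have mean zero.
By Proposition~\ref{p:large} and superadditivity, there is a solution modulo
$p$ with
  $$ F(\delta_1(x_1)\longc\delta_5(x_5))\ge F(\delta_1\longc\delta_5)>7. $$
The induction hypothesis gives $A_1(x_1)\longp A_5(x_5)=\Z_{q/p}$, as
required.\qed

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

We first establish the analogue of Proposition~\ref{p:large} for the real
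place.

\begin{lemma}\label{l:real}
Let $\phi_1\longc\phi_5\colon(0,1)\to[0,1]$ be measurable functions such that
\begin{equation}\label{e:ces}
  \int_0^r\phi_i(t)\,dt\ge\delta_ir,\quad 0<r\le1,\ i\in[1,5].
\end{equation}
If $F(\delta_1\longc\delta_5)>7$, then there are $t_1\longc t_5\in(0,1)$,
with $t_i$ a Lebesgue point of $\phi_i$, such that
  $$ t_1^2\longp t_5^2=1\quad\text{and}\quad
                                     F(\phi_1(t_1)\longc\phi_5(t_5))>7. $$
\end{lemma}

\begin{proof}
Put $g_i:=\phi_i-\delta_i$, and fix $\eps>0$ with
$F(\delta_1\longc\delta_5)>7+10\eps$. Let $M_1$ be the largest of the
essential suprema of $g_1\longc g_5$. After renumbering, $g_1$ has a Lebesgue
point $t_1\in(0,1)$ with $g_1(t_1)>M_1-\eps$. Next, let $M_2$ be the largest
of the essential suprema of $g_2\longc g_5$ on the interval
$\big(0,\sqrt{1-t_1^2}\big)$. Then $M_2\le M_1$, and $M_2\ge0$
by~\eqref{e:ces}. Renumbering again, we find in this interval a Lebesgue
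point $t_2$ of $g_2$ with $g_2(t_2)>M_2-\eps$.

Let $r:=\sqrt{1-t_1^2-t_2^2}$, and choose $(t_3,t_4,t_5)$ uniformly at random
on the positive octant of the sphere of radius $r$. By Archimedes' theorem,
each coordinate is uniformly distributed on $(0,r)$. Thus, almost surely,
$t_j$ is a Lebesgue point of $g_j$ and $z_j:=g_j(t_j)\le M_2$, for each
$j\in[3,5]$. Also, $\E z_j\ge0$ by~\eqref{e:ces}. We fix such a triple with
$z_3+z_4+z_5\ge0$. Then
  $$ F(M_1,M_2,z_3,z_4,z_5)=2M_2+3(z_3+z_4+z_5)-\max\{z_3,z_4,z_5\}\ge0. $$
Hence $F(g_1(t_1)\longc g_5(t_5))\ge-10\eps$, and the assertion follows by
superadditivity.
\end{proof}

Suppose now that Theorem~\ref{t:main} fails for the sets $P_1\longc P_5$. For
the rest of this section, $n$ tends to infinity through a sequence of
integers $n\equiv5\pmod{24}$ having no representation~\eqref{e:hua} with
$p_i\in P_i$, and $W$ and $N$ are defined by~\eqref{e:W}. We choose in turn
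the sizes of the five primes and the residues of their squares modulo $W$,
and then produce a representation.

\smallskip\noindent
\emph{The sizes.} Consider the measure on $[0,1]$ which has mass
$n^{-1/2}\log p$ at the point $p/\sqrt n$, for each $p\in P_i$ with
$p\le\sqrt n$. Passing to a subsequence, we assume that these measures
converge weakly, for each $i\in[1,5]$. By the prime number theorem and the
definition of $\delta_i$, the limits have the form $\phi_i(t)\,dt$, where
$0\le\phi_i\le1$ and \eqref{e:ces} holds. Choose $t_1\longc t_5$ by
Lemma~\ref{l:real}, and fix $\eta\in(0,1)$ with
\begin{equation}\label{e:eta}
  F(\phi_1(t_1)\longc\phi_5(t_5))>7+30\eta.
\end{equation}

For $b\in Q_W$ and small $\ell>0$, let $h_{i,b,\ell}$ be the restriction of
$\nu_b$ to the set of those $x$ for which $|x-t_i^2N|\le\ell N$ and $Wx+b$ is
the square of an element of $P_i$. Write
  $$ f_{i,\ell}(b):=\frac1{2\ell N}\sum_xh_{i,b,\ell}(x). $$
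For $\ell$ fixed, the Siegel--Walfisz theorem gives $f_{i,\ell}(b)\le1+o(1)$,
uniformly in $b$. Moreover, by the definition of $\phi_i$,
  $$ \frac1{|Q_W|}\sum_{b\in Q_W}f_{i,\ell}(b)
        =\frac1{2\ell}\int_{|t^2-t_i^2|\le\ell}2t\phi_i(t)\,dt+o(1), $$
and the main term tends to $\phi_i(t_i)$ as $\ell\to0$. We fix a sufficiently
small $\ell_0>0$, and put $J:=\lceil1/\eta\rceil^5$ and
$\ell_j:=(\eta/6)^j\ell_0$ for $j\in[0,J]$. If $n$ is large, then each of the
functions $f_{i,\ell_j}$ is bounded by $1+\eta$ and has mean at least
$\phi_i(t_i)-\eta$.

\smallskip\noindent
\emph{The residues.} For $s\in[0,1]$, let $D_{i,\ell}(s)$ be the density of
the set
  $$ A_{i,\ell}(s):=\{b\in Q_W\colon f_{i,\ell}(b)>s+\eta\}. $$
By the pigeonhole principle, among $\ell_0\longc\ell_J$ there are two numbers
$\ell$ and $\ell'\le\eta\ell/6$, which may depend on $n$, such that
\begin{equation}\label{e:scales}
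  |D_{i,\ell'}(0)-D_{i,\ell}(0)|\le\eta,\quad i\in[1,5].
\end{equation}
Put $\alpha_i:=\int_0^1D_{i,\ell}(s)\,ds$ and $g_i:=D_{i,\ell}-\alpha_i$. The
bounds on $f_{i,\ell}$ give $\alpha_i\ge\phi_i(t_i)-2\eta$. The functions
$g_i$ are non-increasing and have mean zero. We renumber so that
$g_1(0)\ge\dotsb\ge g_5(0)\ge0$, and choose $s\in[0,1]$ with
$g_4(s)+g_5(1-s)\ge0$. Then
\begin{multline}\label{e:layer}
  F(g_1(0),g_2(0),g_3(0),g_4(s),g_5(1-s)) \\
                           =2g_2(0)+2g_3(0)+3\big(g_4(s)+g_5(1-s)\big)\ge0.
\end{multline}
By \eqref{e:eta}--\eqref{e:layer} and superadditivity, the value of $F$ at
the densities of the five sets
  $$ A_{1,\ell'}(0),\quad A_{2,\ell'}(0),\quad A_{3,\ell'}(0),\quad
                                      A_{4,\ell}(s),\quad A_{5,\ell}(1-s) $$
exceeds $7$. All elements of $Q_W$ are congruent to $1$ modulo $24$, and
$Q_W$ can be identified with $Q_{W/24}$. Since $n\equiv5\pmod{24}$,
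Theorem~\ref{t:local} yields elements $b_1\longc b_5$ of these five sets such
that
  $$ n':=(n-b_1-\dotsb-b_5)/W=N+O(1) $$
is an integer. Let $h_i:=h_{i,b_i,\ell'}$ for $i\le3$, and
$h_i:=h_{i,b_i,\ell}$ for $i\ge4$. We then have
\begin{equation}\label{e:mass}
  \sum_xh_i(x)>2\eta\ell'N\quad(i\le3),\qquad
                             \sum_x\big(h_4(x)+h_5(x)\big)>2(1+2\eta)\ell N.
\end{equation}
To get a contradiction, it remains to show that $(h_1*\dotsb*h_5)(n')>0$.

\smallskip\noindent
\emph{The representation.} Here we follow Green's transference
argument~\cite{b:g}. Fix $\eps\in(0,\eta\ell_J/20)$, and let $\Omega$ be the
set of all $\theta\in\R/\Z$ such that $|\hat h_i(\theta)|\ge\eps N$ for some
$i$. As $\sum_xh_i(x)\le2N$, the derivative of $\hat h_i$ is bounded by
$13N^2$. Hence $\max_i|\hat h_i|\ge\eps N/2$ within distance $\eps/(26N)$ of
$\Omega$. By Lemma~\ref{l:major}, a maximal $\eps/(26N)$-separated subset
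$\Gamma\seq\Omega$ therefore has $O_\eps(1)$ elements. By the pigeonhole
principle, the set
  $$ B:=\{x\in\Z\colon|x|\le\eps N,\
                        \|\gamma x\|\le\eps\ \text{for all}\ \gamma\in\Gamma\}, $$
where $\|\cdot\|$ is the distance to the nearest integer, satisfies
$|B|\gg_\eps N$. Put $\beta:=1_B/|B|$ and $h_i':=h_i*\beta*\beta$. By
Lemma~\ref{l:major} and the Parseval identity,
\begin{equation}\label{e:bdd}
  0\le h_i'\le\nu_{b_i}*\beta*\beta\le1+o(N)/|B|=1+o(1).
\end{equation}

For $\theta\in\Omega$ and $x\in B$ we have $\|\theta x\|\le2\eps$, whence
$|1-\hat\beta(\theta)|\le4\pi\eps$. It follows that the Fourier transform of
$h_i-h_i'$ is $O(\eps N)$, both on and off $\Omega$. As it is also bounded by
$2|\hat h_i|$, it is $O\big((\eps N|\hat h_i|)^{1/2}\big)$. We replace the
functions $h_i$ by $h_i'$ one at a time, and apply Fourier inversion,
H\"older's inequality, and Lemma~\ref{l:major} to get
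\begin{equation}\label{e:count}
  (h_1*\dotsb*h_5)(n')=(h_1'*\dotsb*h_5')(n')+O(\eps^{1/2}N^4),
\end{equation}
with an absolute implied constant.

The functions $h_i'$ also satisfy~\eqref{e:mass}. Suppose that $x_i$ lies in
the support of $h_i'$ for each $i\le3$, and let $y:=n'-x_1-x_2-x_3$. Since
$t_1^2\longp t_5^2=1$, both $h_4'(x)$ and $h_5'(y-x)$ vanish unless
  $$ |x-t_4^2N|\le(\ell+3\ell'+8\eps)N+O(1), $$
and there are at most $2(1+\eta)\ell N$ such integers $x$. We have $uv\ge
u+v-1$ for $u,v\in[0,1]$, and so \eqref{e:mass} and~\eqref{e:bdd} give
  $$ (h_4'*h_5')(y)\ge2(1+2\eta)\ell N-2(1+\eta)\ell N-o(N)\ge\eta\ell N. $$
Summing over $x_1,x_2,x_3$, we obtain
  $$ (h_1'*\dotsb*h_5')(n')\ge(2\eta\ell'N)^3\,\eta\ell N
                                                      \ge(\eta\ell_J)^4N^4. $$
If $\eps$ is small enough in terms of $\eta\ell_J$, then \eqref{e:count}
shows that $(h_1*\dotsb*h_5)(n')>0$. Thus $n'=x_1\longp x_5$ for some
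integers $x_i$ such that $Wx_i+b_i=p_i^2$ with $p_i\in P_i$. This gives
$n=p_1^2\longp p_5^2$, contrary to the choice of $n$, and proves
Theorem~\ref{t:main}.\qed

\section{Balanced triples of quadratic residues}\label{s:triples}

In this section we prove Lemma~\ref{l:triples}. Let $p\ge11$ be a prime,
denote by $\chi$ the Legendre symbol modulo $p$, and write $Q:=Q_p$,
$m:=|Q|=(p-1)/2$, and $a:=(p-\chi(-1))/4$. Let $r(t)$ be the number of pairs
$(y,z)\in Q^2$ with $y+z=t$. For $t\ne0$ we have
  $$ r(t)=\frac14\sum_{y\ne0,t}(1+\chi(y))(1+\chi(t-y))
        =\begin{cases} a-1\ &\text{if}\ t\in Q, \\
                       a\ &\text{if}\ t\notin Q, \end{cases} $$
while $r(0)=m$ if $p\equiv1\pmod4$, and $r(0)=0$ if $p\equiv3\pmod4$. Among
the triples in $Q^3$ with sum $s$, exactly $r(s-x)$ have a given coordinate
equal to $x$. Notice also that there are exactly $r(s)$ elements $x\in Q$
with $s-x\in Q$. We distinguish four cases.

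\smallskip\noindent
Case (a): $s=0$. The set of triples is non-empty and invariant under
multiplication by elements of $Q$. Therefore the coordinates of a uniformly
random triple are uniformly distributed.

\smallskip\noindent
Case (b): $\chi(s)=-1$. There are $ma-a$ triples. Each coordinate of a
uniformly random triple takes every value in $Q$ with probability either
$\frac1{m-1}$ or $\frac{a-1}{a(m-1)}$.

\smallskip\noindent
Case (c): $s\in Q$ and $p\equiv1\pmod4$. Give a triple the weight $1$,
$\frac12$, or $0$ according to whether $s$ occurs in it not at all, once, or
twice. The triples containing $s$ are the permutations of the triples
$(s,y,-y)$. Hence the total weight of the triples with a given coordinate
equal to $x$ is $r(s-x)-1$ if $x\ne s$, and $(m-2)/2=a-1$ if $x=s$. These
numbers add up to $(m-1)(a-1)$. After normalization, each coordinate takes
every value in $Q$ with probability either $\frac1{m-1}$ or
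$\frac{a-2}{(a-1)(m-1)}$.

\smallskip\noindent
Case (d): $s\in Q$ and $p\equiv3\pmod4$. There are $(m-1)a-(a-1)>(m-2)a$
triples. Each coordinate of a uniformly random triple takes every value with
probability at most $\frac1{m-2}$.

\smallskip
For $p=13$ we have $m=6$ and $a=3$, and Cases (a)--(c) give assertion (iii).
Furthermore, $\frac1{m-1}\le\frac{10}{9m}$ for $p\ge23$, and
$\frac1{m-2}\le\frac{10}{9m}$ for $p\ge41$. This proves (i), except where
$p\in\{17,19\}$ and $s\ne0$, or $p\in\{23,31\}$ and $s\in Q$.

For the remaining assertions we use explicit lists of triples, writing
$(x,y,z)^k$ for $k$ copies of $(x,y,z)$. Suppose that a list consists of $L$
triples with sums in $S$, and that no element of $Q$ occurs in it more than
$K$ times. Choosing a random triple from the list and ordering it at random,
we see that $S$ is $R$-balanced with $R=mK/(3L)$.

An $R$-balanced set remains $R$-balanced when it is enlarged, or multiplied
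by an element of $Q$. Thus, for singletons it suffices to consider $\{1\}$
and one non-residue. For pairs of residues it suffices to consider $\{1,t\}$
with one element $t$ out of each pair $\{t,t^{-1}\}\seq Q\stm\{1\}$. For
$p\in\{11,19\}$ every other pair contains $0$ or a non-residue, and is
covered by the corresponding singleton. For $p=13$ we need in addition the
three pairs $\{2,2t\}$, and the six pairs formed by $1$ and a non-residue.
The following table therefore completes the proof of (i) and (ii).

{\small
\renewcommand{\arraystretch}{1.2}
\setlength{\tabcolsep}{4pt}
\begin{longtable}{cl>{\raggedright\arraybackslash}p{0.58\textwidth}ccc}
\hline
$p$ & $S$ & triples & $L$ & $K$ & $R$ \\
\hline
\endhead
$11$ & $\{2\}$ & $(1,3,9)^2$, $(4,4,5)$ & $3$ & $2$ & $10/9$ \\
 & $\{1,3\}$ & $(3,4,5)^3$, $(5,9,9)^3$, $(1,1,1)^2$, $(4,4,4)$
   & $9$ & $6$ & $10/9$ \\
 & $\{1,5\}$ & $(1,1,3)$, $(3,4,5)$, $(5,9,9)$ & $3$ & $2$ & $10/9$ \\
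\hline
$13$ & $\{1,9\}$ & $(3,9,10)^3$, $(1,9,12)^2$, $(1,4,4)^2$, $(1,3,10)$,
   $(3,12,12)$ & $9$ & $5$ & $10/9$ \\
 & $\{1,10\}$ & $(1,4,9)$, $(1,3,10)$, $(3,12,12)$, $(4,9,10)$
   & $4$ & $2$ & $1$ \\
 & $\{1,12\}$ & $(1,4,9)$, $(1,3,10)$, $(3,10,12)$, $(4,9,12)$
   & $4$ & $2$ & $1$ \\
 & $\{2,5\}$ & $(1,4,10)^3$, $(9,10,12)^2$, $(3,3,9)^2$, $(1,1,3)$,
   $(4,12,12)$ & $9$ & $5$ & $10/9$ \\
 & $\{2,7\}$ & $(1,4,10)$, $(1,9,10)$, $(3,3,9)$, $(4,12,12)$
   & $4$ & $2$ & $1$ \\
 & $\{2,11\}$ & $(1,4,10)$, $(3,9,12)$ & $2$ & $1$ & $1$ \\
 & $\{1,2\}$ & $(4,12,12)^2$, $(1,4,10)^2$, $(1,3,10)^2$, $(3,3,9)$,
   $(9,9,9)$ & $8$ & $4$ & $1$ \\
 & $\{1,5\}$ & $(1,4,9)^3$, $(1,3,10)^2$, $(9,10,12)^2$, $(4,4,10)$,
   $(3,3,12)$ & $9$ & $5$ & $10/9$ \\
 & $\{1,6\}$ & $(3,4,12)^2$, $(9,9,9)$, $(1,3,10)$, $(10,10,12)$,
   $(1,1,4)$ & $6$ & $3$ & $1$ \\
 & $\{1,7\}$ & $(1,3,10)^3$, $(4,4,12)^2$, $(1,9,10)$, $(3,12,12)$,
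   $(9,9,9)$ & $8$ & $4$ & $1$ \\
 & $\{1,8\}$ & $(1,3,4)^3$, $(10,12,12)^2$, $(3,9,9)^2$, $(1,10,10)$,
   $(1,4,9)$ & $9$ & $5$ & $10/9$ \\
 & $\{1,11\}$ & $(1,4,9)^3$, $(4,10,10)^2$, $(3,9,12)^2$, $(1,3,10)$,
   $(3,12,12)$ & $9$ & $5$ & $10/9$ \\
\hline
$17$ & $\{1\}$ & $(4,15,16)^4$, $(1,8,9)^3$, $(9,13,13)^2$, $(1,2,15)$,
   $(1,4,13)$, $(2,8,8)$ & $12$ & $5$ & $10/9$ \\
 & $\{3\}$ & $(1,4,15)^3$, $(8,13,16)^3$, $(9,13,15)^2$, $(2,2,16)^2$,
   $(4,8,8)$, $(2,9,9)$ & $12$ & $5$ & $10/9$ \\
\hline
$19$ & $\{2\}$ & $(1,4,16)^4$, $(1,9,11)^2$, $(4,6,11)^2$, $(5,5,11)^2$,
   $(5,7,9)^2$, $(6,17,17)^2$, $(7,16,17)^2$, $(6,6,9)$
   & $17$ & $6$ & $18/17$ \\
 & $\{1,4\}$ & $(1,6,16)^6$, $(4,7,9)^4$, $(4,5,11)^2$, $(5,17,17)^2$,
   $(5,7,11)^2$, $(11,11,17)$ & $17$ & $6$ & $18/17$ \\
 & $\{1,6\}$ & $(5,6,9)^6$, $(7,16,16)^3$, $(11,11,17)^3$, $(1,1,4)^2$,
   $(1,7,17)^2$, $(4,4,17)$ & $17$ & $6$ & $18/17$ \\
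 & $\{1,7\}$ & $(1,9,16)^6$, $(4,5,17)^4$, $(6,7,7)^3$, $(4,5,11)^2$,
   $(11,11,17)^2$ & $17$ & $6$ & $18/17$ \\
 & $\{1,9\}$ & $(1,11,16)$, $(4,7,9)$, $(5,6,17)$ & $3$ & $1$ & $1$ \\
\hline
$23$ & $\{1\}$ & $(2,4,18)^5$, $(2,6,16)^5$, $(3,8,13)^5$, $(4,8,12)^5$,
   $(13,16,18)^5$, $(3,9,12)^4$, $(6,9,9)^3$, $(6,6,12)$
   & $33$ & $10$ & $10/9$ \\
\hline
$31$ & $\{1\}$ & $(10,25,28)^2$, $(2,14,16)^2$, $(4,9,19)$, $(5,8,19)$,
   $(7,7,18)$, $(5,9,18)$, $(4,8,20)$ & $9$ & $2$ & $10/9$ \\
\hline
\end{longtable}}

It remains to prove (iv), where we can assume that $s=1$. All triples in the
list
\begin{gather*}
  (4,5,11)^{25},\quad(4,7,9)^{32},\quad(5,6,9)^{25},\quad(6,7,7)^5, \\
  (5,17,17)^7,\quad(6,16,17)^{27},\quad(7,16,16)^{15},\quad(11,11,17)^{16}
\end{gather*}
have sum $1$ modulo $19$. The element $1$ does not occur in this list, and
every other element of $Q_{19}$ occurs exactly $57$ times. This completes the
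proof of Lemma~\ref{l:triples}.\qed

\end{document}
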